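\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frh}{\mathfrak h}
\newcommand{\frb}{\mathfrak b}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frn}{\mathfrak n}
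\newcommand{\frz}{\mathfrak z}
\newcommand{\kc}{\mathcal C}
\newcommand{\kp}{\mathcal P}
\newcommand{\ks}{\mathcal S}
\newcommand{\kt}{\mathcal T}
\newcommand{\ko}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\title{Existence of Teichmüller spaces for complex nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Teichmüller space of left-invariant complex structures on a $2$-step nilmanifold is a complex space if and only if the dimension of the automorphism group is locally constant. The same criterion holds for iterated principal torus bundles of length at most three. Both bounds are optimal: the criterion fails in length four and for every nilpotency index $\nu\geq 3$.

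For arbitrary nilmanifolds we stratify the Teichmüller space by complex spaces. We also prove a global Torelli theorem for $2$-step nilmanifolds whose hypothesis involves only one complex structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When do the complex structures on a compact manifold, taken up to isotopy, form a complex space? A classical obstruction is that the dimension of the automorphism group may jump in a family \cite{Wav69}. In this article we ask whether it is the only obstruction for complex nilmanifolds, and we find the exact range of nilpotency indices for which this is so.

\subsection*{Teichmüller spaces}
Let $M=\Gamma\backslash G$ be a nilmanifold of dimension $2n$ with Lie algebra $\frg$. We write $\kc(\frg)$ for the space of left-invariant complex structures on $M$ and $\kt(\frg)$ for the Teichmüller space of their isotopy classes, and we put
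\[
h^0\colon\kc(\frg)\to\mathbb N,\qquad h^0(J)=\dim\Aut(M,J).
\]
All complex spaces in this article are reduced and Hausdorff. Following Wehler \cite{Weh26a}, we say that $\kt(\frg)$ \emph{exists as a complex space} if it has a complex structure making it a coarse moduli space for framed families.

Wehler proved that $h^0$ is locally constant whenever $\kt(\frg)$ exists as a complex space \cite[Section~4.3]{Weh26a}, and later that the Hausdorff property is enough for this conclusion \cite[Proposition~B]{Weh26b}. In the other direction, \cite[Theorem~D]{Weh26a} constructs $\kt(\frg)$ when $\frg$ is $2$-step nilpotent with a stable principal torus bundle series of length $2$ and $h^0\equiv1$. These assumptions force the centre of $\frg$ to be two-dimensional. Existence is also known for almost abelian Lie algebras and for certain Lie algebras whose commutator has dimension at most two \cite[Theorems~E and~F]{Weh26a}, and real dimension six is settled in \cite{Weh26b}.

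\subsection*{The criterion}
Our main result replaces the assumptions of \cite[Theorem~D]{Weh26a} by a necessary and sufficient condition. It applies to every $2$-step nilpotent Lie algebra, whether or not its complex structures preserve the centre or the commutator.

\begin{introthm}[Theorem \ref{thm:2step}]\label{A}
If $\frg$ is $2$-step nilpotent, then the following are equivalent.
\begin{enumerate}
\item $\kt(\frg)$ exists as a complex space.
\item $\kt(\frg)$ is Hausdorff.
\item $\kt(\frg)$ is locally Hausdorff.
\item For every $X=(M,J)$ with $J\in\kc(\frg)$, the map $\Kur(X)\to\kt(\frg)$ is injective near the origin.
\item The function $h^0$ is locally constant on $\kc(\frg)$.
\end{enumerate}
In this case, the reduced Kuranishi spaces are charts for $\kt(\frg)$.
\end{introthm}

Condition (v) is often a matter of simple linear algebra. We check it for all free $2$-step nilpotent Lie algebras and for all sums of Lie algebras of Heisenberg type with odd-dimensional centres, in both cases allowing an abelian factor (Section~\ref{sect:examples}). In the presence of a torus bundle structure one can go one step further.

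\begin{introthm}[Theorem \ref{thm:length3}]\label{B}
Let $\ks$ be a central series of $\frg$ of length at most $3$, and let $\kc(\frg,\ks)$ be the space of complex structures preserving $\ks$. The Teichmüller space of $\kc(\frg,\ks)$ exists as a complex space if and only if $h^0$ is locally constant on $\kc(\frg,\ks)$. Moreover, Theorem~\ref{A} holds for every Lie algebra with a stable principal torus bundle series of length at most $3$.
\end{introthm}

These theorems suggest that local constancy of $h^0$ might always suffice. This is false, and neither bound can be raised.

\begin{introthm}[Theorem \ref{thm:counter}]\label{C}
For every $\nu\geq3$ there is a $\nu$-step nilmanifold such that $h^0\equiv2$ on all of $\kc(\frg)$, but $\kt(\frg)$ is not Hausdorff. For $\nu=3$ there is such an example of complex dimension $7$ in which the Hausdorff property already fails among the complex structures preserving a rational central series of length $4$.
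\end{introthm}

The picture resembles that of Lipsman's conjecture on the properness of free actions on nilpotent homogeneous spaces. That conjecture holds up to step three by work of Nasrin, Baklouti--Khlif and Yoshino, and fails in step four by an example of Yoshino; see \cite[Section~3]{Kob25} and \cite{Put07}. Those results do not apply here, since $G$ acts with varying stabilisers on a subvariety of a Grassmannian.

\subsection*{Arbitrary nilpotency index}
Without any assumption on $\frg$, the following remains true.

\begin{introthm}[Theorem \ref{thm:general}]\label{D}
For every nilpotent Lie algebra $\frg$, explicit rank conditions divide $\kt(\frg)$ into finitely many locally closed subsets, each of which exists as a complex space. In particular, so does a dense open subset of $\kt(\frg)$. If $\kc(\frg)$ is normal, then $\kt(\frg)$ exists as a complex space if and only if it is Hausdorff.
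\end{introthm}

The stratification is in the spirit of the work of Greuel and Pfister on unipotent group actions \cite{GP93}, and the last assertion is an application of a theorem of Kaup \cite{Kau69}. All of our results start from the identity $\kt(\frg)=\kc(\frg)/G$, which rests on Wehler's theorem that holomorphic maps between complex nilmanifolds are affine \cite[Theorem~A]{Weh26a}. Proposition~\ref{prop:maps} gives a short proof of that theorem and extends it to non-integrable structures on the source.

\subsection*{Period maps}
The period map $\kp\colon\kt(\frg)\to\IP H^n(\frg,\IC)$ records the class of a left-invariant holomorphic volume form. The injectivity criterion of \cite[Proposition~5.7]{Weh26a} requires local information at every point of $\kc(\frg)$, together with the connectedness of all fibres of the period map on $\kc(\frg)$. For $2$-step nilmanifolds a condition at a single point suffices.

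\begin{introthm}[Theorem \ref{thm:torelli}, Lemma \ref{lem:hyp}]\label{E}
Let $X$ be an $n$-dimensional complex nilmanifold whose Lie algebra $\frg$ is $2$-step nilpotent. Suppose that all left-invariant $d$-exact forms of types $(n-1,1)$ and $(n,1)$ on $X$ are $\dbar$-exact. Then no other point of $\kt(\frg)$ has the same period as $X$. The hypothesis holds if $\dim\Aut(X)=1$, and also if the Frölicher spectral sequence of $X$ degenerates at $E_1$.
\end{introthm}

\part*{Part I: General theory}

\section{Preliminaries}

We fix notation and state the results on deformations that we take from the literature.

\subsection{Complex structures as subalgebras}
Let $G\subset G_\IC$ be the simply connected Lie groups with Lie algebras $\frg\subset\frg_\IC$. We identify a complex structure $J$ with its $(-i)$-eigenspace $V=\frg^{0,1}$, so that
\[
\kc(\frg)=\{V\in\Gr(n,\frg_\IC)\mid [V,V]\subset V,\ V\cap\ol V=0\}.
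\]
For $\phi\in\Hom(V,\ol V)$ we denote the graph of $\phi$ by $V_\phi$. The map $\phi\mapsto V_\phi$ is a chart of the Grassmannian around $V$.

The unipotent group $G_\IC$ acts algebraically on the Grassmannian by $gV=\Ad_gV$. For $V\in\kc(\frg)$ one has $G_\IC=G\cdot\exp V$ by \cite{HRSTW26}. Hence $G_\IC$ preserves $\kc(\frg)$ and has the same orbits there as $G$ \cite[Lemma~3.2]{Weh26b}. Since $\ad_x$ is a polynomial in $\Ad_{\exp x}$, the stabiliser of $V$ is $\exp\frn(V)$, where
\[
\frn(V)=\{x\in\frg_\IC\mid[x,V]\subset V\}.
\]
The quotient $\frn(V)/V=H^0(\frg^{0,1},\frg^{1,0})$ is the space of holomorphic vector fields on $(M,J)$, so
\begin{equation}\label{eq:h0}
h^0(V)=\dim\frn(V)-n .
\end{equation}

A \emph{central series} of length $\ell$ is a filtration $0=\ks^0\frg\subset\dots\subset\ks^\ell\frg=\frg$ with $[\frg,\ks^i\frg]\subset\ks^{i-1}\frg$. We write $\ks^i$ for the complexification of $\ks^i\frg$, with $\ks^i=0$ for $i\leq0$. A rational central series preserved by $J$ is a principal torus bundle series in the sense of Rollenske \cite{Rol09a}. It is called stable if it is preserved by all complex structures and is rational for all rational structures.

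\subsection{Holomorphic maps}
For integrable $J$ the next statement is \cite[Theorem~A]{Weh26a}. Like Wehler's proof, ours uses Snow's map $H\to H_\IC/\exp\frh^{0,1}$ (see \cite[Section~2]{HRSTW26}), but it needs no growth estimates.

\begin{prop}\label{prop:maps}
Let $J$ be a left-invariant almost complex structure on $M$ and let $Y=(\Lambda\backslash H,I)$ be a complex nilmanifold. Every pseudoholomorphic map $(M,J)\to Y$ lifts to a map $g\mapsto\Phi(g)h$, where $h\in H$ and $\Phi\colon G\to H$ is a homomorphism with $\Phi(\Gamma)\subset\Lambda$.
\end{prop}
\begin{proof}
A lift $F\colon G\to H$ is equivariant for a homomorphism $\Gamma\to\Lambda$, which extends to $\Phi\colon G\to H$ by Malcev's theorem. By Chevalley's theorem, the unipotent group $H_\IC$ has a rational representation $E$ containing a vector $\epsilon$ with stabiliser $\exp\frh^{0,1}$. The map $H\to E$, $h\mapsto h\epsilon$, is injective, and it is holomorphic because $\frh^{0,1}\epsilon=0$. Thus $u(g)=\Phi(g)^{-1}F(g)\epsilon$ defines a function $u\colon M\to E$ with
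\[
vu=-\Phi_*(v)u\qquad\text{for all }v\in\frg^{0,1}.
\]
Take a basis of $E$ in which $\frh_\IC$ acts by strictly lower triangular matrices. If the components $u_1,\dots,u_{k-1}$ are constant, then so is each $vu_k$. This constant is zero, since $\int_Mvu_k=0$ for the invariant volume. Hence $u_k$ is pseudoholomorphic, and so it is constant by the maximum principle. By induction $u$ is constant, and therefore so is $\Phi(g)^{-1}F(g)$.
\end{proof}

For a biholomorphism isotopic to the identity one can take $\Phi=\id$. This gives $\kt(\frg)=\kc(\frg)/G$, as in \cite[Corollary~B]{Weh26a}.

\subsection{Teichmüller spaces}
An \emph{invariant class} is a $G$-invariant, locally closed analytic subset $Z\subset\kc(\frg)$. Its Teichmüller space is $\kt(Z)=Z/G\subset\kt(\frg)$, and the quotient map $q\colon Z\to\kt(Z)$ is open. We say that $\kt(Z)$ exists as a complex space if it has a complex structure making it a coarse moduli space for the $\Diff^0(M)$-framed families whose framed fibres belong to $\kt(Z)$; see \cite[Section~4.2]{Weh26a}. We need three facts, which follow from \cite{Rol09b} and \cite[Theorems~1.1 and~1.2]{HST26} as explained in \cite[Sections~1.6 and~4.3]{Weh26a}.
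\begin{itemize}
\item There is a tautological framed family over $\kc(\frg)$.
\item The classifying map $B\to\kt(\frg)$ of a framed family lifts locally to a holomorphic map to $\kc(\frg)$.
\item For a left-invariant hermitian metric on $X=(M,J)$, the Kuranishi space $\Kur(X)$ consists of the small $\phi\in\Hom(V,\ol V)$ with $\dbar^*\phi=0$ and $V_\phi\in\kc(\frg)$.
\end{itemize}

\begin{lem}\label{lem:coarse}
If the ringed space $(\kt(Z),(q_*\ko_Z)^G)$ is a complex space, then $\kt(Z)$ exists as a complex space.
\end{lem}
\begin{proof}
The map $q$ is holomorphic, so all classifying maps are holomorphic by the second fact. Consider a natural transformation from the moduli functor to $\Mor(\,\cdot\,,Y)$. Applied to the tautological family, it yields a $G$-invariant holomorphic map $Z\to Y$, which factors through a unique holomorphic map $\kt(Z)\to Y$. Since all bases are reduced, compatibility with an arbitrary family can be checked on points, where it holds by naturality.
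\end{proof}

\section{Existence criteria}

In this section we reduce the existence problem to a properness property of the action of $G_\IC$, and we prove Theorem~\ref{D}. Throughout, $Z$ is an invariant class.

\subsection{Slices}
Let $V\in Z$. The tangent space of the orbit of $V$ is the image of $\dbar\colon\ol V\to\Hom(V,\ol V)$. Let $\Sigma$ be a small open ball around $0$ in its orthogonal complement $\ker\dbar^*$, regarded as a submanifold of the Grassmannian. We call $S=\Sigma\cap Z$ a \emph{slice} at $V$. For $Z=\kc(\frg)$ it is the reduced Kuranishi space.

Let $\frm$ be a complement of $\frn(V)$ in $\frg_\IC$, and let $U\subset\frm$ be a small ball around $0$. By the inverse function theorem, $(x,W)\mapsto\exp(x)W$ embeds $U\times\Sigma$ as an open subset of the Grassmannian. As $Z$ is $G_\IC$-invariant, this restricts to an open embedding
\begin{equation}\label{eq:slice}
U\times S\hookrightarrow Z.
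\end{equation}

For $Z=\kc(\frg)$, the second half of the following proposition is \cite[Proposition~3.3]{Weh26b}.

\begin{prop}\label{prop:jump}
If $h^0|_Z$ is not locally constant at $V$, then no slice at $V$ injects into $\kt(Z)$, and $q(V)$ has no Hausdorff neighbourhood.
\end{prop}
\begin{proof}
Orbits are locally closed submanifolds of the Grassmannian. After shrinking $\Sigma$ we may therefore assume that the orbit of $V$ meets $\Sigma$ only in $V$, and also that $Z$ is closed in a neighbourhood of $\Sigma$. By semicontinuity and \eqref{eq:slice}, there are $W_j\to V$ in $S$ whose orbits $O_j$ have dimension greater than the codimension of $\Sigma$. Then $O_j\cap\Sigma$ has positive dimension at $W_j$, which proves the first claim.

The closure of $O_j$ is a projective variety. The connected component through $W_j$ of its intersection with the ball $\Sigma$ is an analytic set of positive dimension, so it is not compact. For any small $\rho>0$ and large $j$, it thus meets the sphere of radius $\rho$ in $\Sigma$. Along a subsequence we obtain points of $O_j$ converging to some $W\in S$ on this sphere. So $q(W_j)$ converges to both $q(V)$ and $q(W)\neq q(V)$. As $\rho$ is arbitrarily small, the second claim follows.
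\end{proof}

\subsection{Properness}
\begin{defin}
The action on $Z$ is \emph{proper modulo stabilisers} if the following holds. Whenever $V_j\to V$ and $V_j'\to V'$ in $Z$ with $V_j'\in G_\IC V_j$, there is, after passing to a subsequence, a convergent sequence $g_j\in G_\IC$ with $V_j'=g_jV_j$.
\end{defin}

\begin{prop}\label{prop:proper}
Suppose that $h^0|_Z$ is locally constant and that the action on $Z$ is proper modulo stabilisers. Then $\kt(Z)$ exists as a complex space, and $q$ maps every sufficiently small slice biholomorphically onto an open subset.
\end{prop}
\begin{proof}
The orbit relation is closed and $q$ is open, so $\kt(Z)$ is Hausdorff.

Suppose that no slice at $V$ injects into $\kt(Z)$. Then there are $W_j\neq W_j'$ in $S$, both converging to $V$, with $W_j'=g_jW_j$. We may assume that $g_j$ converges, and the limit is $\exp y$ for some $y\in\frn(V)$. Since $h^0|_Z$ is locally constant, $\frn(W_j)\to\frn(V)$, so $y$ is a limit of elements $y_j\in\frn(W_j)$. Replacing $g_j$ by $g_j\exp(-y_j)$ we get $g_j\to1$. The inverse function theorem with parameters, applied to the decompositions $\frg_\IC=\frm\oplus\frn(W_j)$, gives $g_j\in\exp(x_j)\exp\frn(W_j)$ with $x_j\to0$ in $\frm$. Then $W_j'=\exp(x_j)W_j$, contradicting the injectivity of \eqref{eq:slice}.

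So a small slice $S$ maps homeomorphically onto an open subset of $\kt(Z)$. A holomorphic function on an open set $S'\subset S$ extends uniquely to an invariant function on $G_\IC S'$. The extension is holomorphic on the image of $U\times S'$ and on its translates, hence everywhere. Thus $q|_S$ is an open embedding of ringed spaces, and Lemma~\ref{lem:coarse} applies.
\end{proof}

We will twice verify properness by means of the following fact, which expresses the continuity of the Moore--Penrose inverse on matrices of fixed rank.

\begin{lem}\label{lem:linear}
Let $A_j\to A$ be matrices such that all $A_j$ have the same rank as $A$, and let $b_j\in\operatorname{im}A_j$ be a convergent sequence. Then the solutions of least norm of $A_jx=b_j$ converge. \qed
\end{lem}

\subsection{A stratification}
Fix any central series $\ks$ of length $\ell$, for instance the ascending one. It need not be preserved by any complex structure. For $V\in\kc(\frg)$ and $1\leq k\leq\ell$ put
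\[
V^{i,k}=(V\cap\ks^i)+\ks^{i-k},\qquad
\frn_k(V)=\{x\in\frg_\IC\mid[x,V\cap\ks^i]\subset V^{i,k}\text{ for all }i\}.
\]
The tuple $F_k(V)=(V^{i,k})_i$ has stabiliser $\exp\frn_k(V)$. Note that $F_1$ is constant on orbits, that $F_\ell(V)$ determines $V$, and that $\frn_\ell(V)=\frn(V)$.

\begin{thm}\label{thm:general}
Let $\frg$ be any nilpotent Lie algebra.
\begin{enumerate}
\item If the numbers $\dim(V\cap\ks^i)$ and $\dim\frn_k(V)$ are locally constant on an invariant class $Z$, then $\kt(Z)$ exists as a complex space. This applies to the finitely many joint level sets of these numbers, and to the union of their interiors, which is dense in $\kc(\frg)$.
\item If $\kc(\frg)$ is normal, then $\kt(\frg)$ exists as a complex space if and only if it is Hausdorff.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $V,V'\in Z$ satisfy $F_k(V)=F_k(V')$ for some $1\leq k<\ell$. Then $\dim (V\cap\ks^i)=\dim (V'\cap\ks^i)$ for all $i$, and
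\begin{equation}\label{eq:modular}
(V')^{i,k+1}\cap\ks^{i-1}=(V')^{i-1,k}=V^{i-1,k}=V^{i,k+1}\cap\ks^{i-1}.
\end{equation}
Consider the following inhomogeneous linear system for $x\in\frg_\IC$:
\begin{equation}\label{eq:system}
v+[x,v]\in(V')^{i,k+1}\qquad\text{for all $i$ and all }v\in V\cap\ks^i.
\end{equation}
By \eqref{eq:modular}, its homogeneous part has solution space $\frn_{k+1}(V)$.

We claim that \eqref{eq:system} is equivalent to $\exp(x)F_{k+1}(V)=F_{k+1}(V')$. Either condition implies $x\in\frn_k(V)$. For such $x$ and $v\in V\cap\ks^i$ we have $[x,v]\in(V\cap\ks^{i-1})+\ks^{i-k}$, and hence $\ad_x^mv\in V^{i-1,k}\subset(V')^{i,k+1}$ for all $m\geq2$. So $\Ad_{\exp x}v\equiv v+[x,v]$ modulo $(V')^{i,k+1}$, which proves the claim.

Now let $V_j\to V$ and $V_j'\to V'$ in $Z$ with $V_j'\in G_\IC V_j$. Suppose that $F_k(V_j)=F_k(V_j')$ for all $j$, as is the case for $k=1$. The maps $F_k$ are continuous on $Z$, so $F_k(V)=F_k(V')$. The systems \eqref{eq:system} for the pairs $(V_j,V_j')$ are solvable and converge to the system for $(V,V')$, whose homogeneous part has the same rank as theirs for large $j$. By Lemma~\ref{lem:linear} they have convergent solutions $x_j$. Replacing $V_j$ by $\exp(x_j)V_j$, we achieve $F_{k+1}(V_j)=F_{k+1}(V_j')$. After finitely many steps $V_j=V_j'$. So the action is proper modulo stabilisers, and Proposition~\ref{prop:proper} applies.

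The level sets are defined by rank conditions, so they are invariant classes. The density statement holds because the boundary of a locally closed set is nowhere dense.

(ii) The orbit relation on the Grassmannian is constructible, so its closure is algebraic. If $\kt(\frg)$ is Hausdorff, then the orbit relation on $\kc(\frg)$ is closed, and it is therefore an analytic subset of $\kc(\frg)\times\kc(\frg)$. By \cite{Kau69}, the ringed quotient of a normal complex space by an open equivalence relation with analytic graph is a complex space. We conclude by Lemma~\ref{lem:coarse}. The converse is clear.
\end{proof}

\part*{Part II: Applications}

\section{Nilpotency index two}

We now prove Theorem~\ref{A}. Let $\frg$ be $2$-step nilpotent with centre $\frz$, and choose a real complement $\frb$ of $\frz$. The main difficulty is that $\dim(V\cap\frz_\IC)$ is not assumed to be locally constant, so that Theorem~\ref{thm:general} does not apply.

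\subsection{The type of a complex structure}
The \emph{type} of a subspace $V\subset\frg_\IC$ is the pair $(P,Q)$, where $P$ is the projection of $V$ to $\frb_\IC$ and $Q=V\cap\frz_\IC$. A subspace of type $(P,Q)$ is a subalgebra if and only if $[P,P]\subset Q$, and
\begin{equation}\label{eq:normaliser}
\frn(V)=\{x\in\frg_\IC\mid[x,P]\subset Q\}.
\end{equation}
Since $\Ad_{\exp x}=\id+\ad_x$, the type is constant on orbits.

\begin{lem}\label{lem:type}
A pair of subspaces $P\subset\frb_\IC$ and $Q\subset\frz_\IC$ is the type of a complex structure if and only if
\[
\dim P+\dim Q=n,\qquad[P,P]\subset Q,\qquad P+\ol P=\frb_\IC,\qquad Q\cap\ol Q=0.
\]
\end{lem}
\begin{proof}
Necessity is clear. Conversely, choose real subspaces $E\subset\frb$ and $E'\subset\frz$ with $E_\IC=P\cap\ol P$ and $\frz_\IC=Q\oplus\ol Q\oplus E'_\IC$. Then
\[
\dim E=2\dim P-\dim\frb=\dim\frz-2\dim Q=\dim E',
\]
so there is a real isomorphism $\iota\colon E\to E'$. Write $P=P_1\oplus E_\IC$. The subspace
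\[
V=P_1\oplus Q\oplus\{v+i\iota(v)\mid v\in E_\IC\}
\]
has type $(P,Q)$ and satisfies $V+\ol V=\frg_\IC$.
\end{proof}

\subsection{The Teichmüller space}
Suppose that properness fails for two sequences with limits $V$ and $V'$. We will combine the first half of the type of $V$ with the second half of the type of $V'$, and obtain a third complex structure at which $h^0$ jumps.

\begin{prop}\label{prop:2step}
If $h^0$ is locally constant on $\kc(\frg)$, then the action on $\kc(\frg)$ is proper modulo stabilisers.
\end{prop}
\begin{proof}
Let $V_j\to V$ and $V_j'=(\id+\ad_{x_j})V_j\to V'$ in $\kc(\frg)$. Let $(P,Q)$ and $(P',Q')$ be the types of $V$ and $V'$. By symmetry we may assume $\dim Q'\leq\dim Q$. The spaces $V_j$ and $V_j'$ have a common type $(P_j,Q_j)$. After passing to a subsequence, we have limits
\[
P_j\to P_\infty,\qquad Q_j\to Q_\infty,\qquad\frn(V_j)\to\frn_\infty
\]
in fixed Grassmannians. They satisfy
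\begin{equation}\label{eq:limits}
P\subset P_\infty\subset\frn_\infty,\qquad[\frn_\infty,P_\infty]\subset Q_\infty\subset Q'.
\end{equation}

\emph{Step 1: a limit direction.} Adding an element of $\frn(V_j)$ to $x_j$ does not change $(\id+\ad_{x_j})V_j$, because $[\frn(V_j),V_j]\subset Q_j\subset V_j'$. We may thus take $x_j$ orthogonal to $\frn(V_j)$ for a fixed hermitian product. If $x_j$ has a bounded subsequence, we are done. Otherwise we may assume that $\|x_j\|\to\infty$ and that $x_j/\|x_j\|$ converges to a unit vector $x$, which is orthogonal to $\frn_\infty$.

Given $v\in V$, choose $v_j\in V_j$ with $v_j\to v$. The vectors $(v_j+[x_j,v_j])/\|x_j\|$ lie in $V_j'$ and converge to $[x,v]$. Hence
\begin{equation}\label{eq:x}
[x,P]\subset Q'.
\end{equation}

\emph{Step 2: a third complex structure.} As $\dim Q'\leq\dim Q\leq\frac12\dim\frz$, we can enlarge $Q'$ to a subspace $Q''\subset\frz_\IC$ with $\dim Q''=\dim Q$ and $Q''\cap\ol{Q''}=0$. By \eqref{eq:limits} we have $[P,P]\subset Q''$. So Lemma~\ref{lem:type} provides $V''\in\kc(\frg)$ of type $(P,Q'')$. By \eqref{eq:normaliser}, \eqref{eq:limits} and \eqref{eq:x}, its normaliser contains $\frn_\infty\oplus\IC x$. Therefore
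\begin{equation}\label{eq:jump}
\dim\frn(V'')>\dim\frn_\infty=\dim\frn(V_j).
\end{equation}

\emph{Step 3: approximating $V''$.} We have $Q_\infty\subset V''\subset P_\infty\oplus\frz_\IC$. Choose linear automorphisms $T_j\to\id$ of $\frg_\IC$ which preserve $\frz_\IC$ and map $P_\infty$ to $P_j$ and $Q_\infty$ to $Q_j$. Then $T_jV''$ lies in the Grassmannian of $n$-dimensional subspaces between $Q_j$ and $P_j\oplus\frz_\IC$. Since $\dim P_j+\dim Q_j=n$, the subspaces of type $(P_j,Q_j)$ are dense in this Grassmannian. So there are subspaces $V_j''$ of type $(P_j,Q_j)$ with $V_j''\to V''$.

These are subalgebras because $[P_j,P_j]\subset Q_j$, and so they lie in $\kc(\frg)$ for large $j$. By \eqref{eq:normaliser} we have $\frn(V_j'')=\frn(V_j)$. Now \eqref{eq:jump} shows that $h^0$ is not locally constant at $V''$, a contradiction.
\end{proof}

\begin{thm}\label{thm:2step}
If $\frg$ is $2$-step nilpotent, then conditions \textup{(i)--(v)} of Theorem~\ref{A} are equivalent. When they hold, the reduced Kuranishi spaces are charts for $\kt(\frg)$.
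\end{thm}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). By Proposition~\ref{prop:jump}, each of (iii) and (iv) implies (v). By Propositions~\ref{prop:2step} and~\ref{prop:proper}, condition (v) implies (i), (iv) and the statement about charts.
\end{proof}

\subsection{Examples}\label{sect:examples}
In both of the following families the centre and the commutator can be arbitrarily large.

\begin{exam}
Let $\frg$ be the sum of the free $2$-step nilpotent Lie algebra on $r\geq2$ generators and an abelian Lie algebra, with $\dim\frg=2n$. Put $p=\lceil r/2\rceil$, and let $V\in\kc(\frg)$ have type $(P,Q)$. If $R\subset\frb_\IC$ satisfies $[R,R]\subset Q$, then $\Wedge^2(R\cap\ol R)\subset Q\cap\ol Q=0$, so $\dim R\leq p$. On the other hand, $P+\ol P=\frb_\IC$ gives $\dim P\geq p$. Taking $R=P+\IC x$ with $x\in\frn(V)\cap\frb_\IC$, we find that $\dim P=p$ and $\frn(V)=P\oplus\frz_\IC$. So $h^0$ is constant, and all orbits have dimension $r-p$.

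A complex structure is given by $P$, a subspace $Q\supset\Wedge^2P$ of dimension $n-p$, and a linear map $P\to\frz_\IC/Q$, subject to an open condition. Hence $\kc(\frg)$ is smooth, and $\kt(\frg)$ is a complex manifold of dimension
\[
(p-1)(r-p)+\Big(n-\tbinom p2\Big)(n-r+p).
\]
For $n=3$ and $r=2,3$ this gives $6$ and $5$, in agreement with \cite[Theorem~A]{Weh26b}.
\end{exam}

\begin{exam}
Let $\frg$ be the sum of an abelian Lie algebra and Lie algebras $\frb_k\oplus\frz_k$ of Heisenberg type whose centres $\frz_k$ have odd dimension. This includes the real, quaternionic and octonionic Heisenberg algebras. By the Clifford relations, the form $\theta([\cdot,\cdot])$ on $(\frb_k)_\IC$ is non-degenerate whenever $\theta|_{\frz_k}$ is not a null vector for the complexified inner product.

Let $V\in\kc(\frg)$ have type $(P,Q)$. The restrictions to $\frz_k$ of the $(1,0)$-forms span a space of dimension greater than $\frac12\dim\frz_k$, which cannot consist of null vectors. For a general $(1,0)$-form $\theta$, the form $\theta([\cdot,\cdot])$ is therefore symplectic on $\frb_\IC$. The subspace $P$ is isotropic of dimension at least $\frac12\dim\frb$, hence Lagrangian, and \eqref{eq:normaliser} gives $\frn(V)=P\oplus\frz_\IC$. Thus $h^0\equiv\frac12\dim\frz$, and $\kt(\frg)$ exists as a complex space.
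\end{exam}

\section{Torus bundle series of length three}

Next we prove Theorem~\ref{B}. For a central series $\ks$, the set $\kc(\frg,\ks)$ of complex structures preserving $\ks$ is cut out of $\kc(\frg)$ by the conditions $2\dim(V\cap\ks^i)\geq\dim\ks^i$, so it is an invariant class. This time the auxiliary complex structure will be the midpoint of the two limits.

\begin{thm}\label{thm:length3}
Let $\ks$ have length at most $3$ and let $Z=\kc(\frg,\ks)$. Then the following are equivalent: $\kt(Z)$ exists as a complex space; it is Hausdorff; it is locally Hausdorff; at every point of $Z$ a small slice injects into $\kt(Z)$; the function $h^0|_Z$ is locally constant. If $\ks$ is stable, then $Z=\kc(\frg)$ and $\kt(Z)=\kt(\frg)$.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:jump} and~\ref{prop:proper}, it suffices to prove that the action on $Z$ is proper modulo stabilisers if $h^0|_Z$ is locally constant. Repeating terms if necessary, we assume that the length is $3$.

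Let $V\in Z$. The decomposition $\frg_\IC=V\oplus\ol V$ is compatible with the filtration. We call a linear map between these summands \emph{lowering} if it sends vectors in $\ks^i$ to $\ks^{i-1}$ for all $i$. Any product of three lowering maps is zero. The graphs $V_\phi$ of lowering maps $\phi\colon V\to\ol V$ are exactly the subspaces which induce the same subspaces of the quotients $\ks^i/\ks^{i-1}$ as $V$. In particular, such a graph belongs to $Z$ as soon as it is a subalgebra.

For $x\in\frg_\IC$ write $\ad_x=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with respect to $V\oplus\ol V$. All four blocks are lowering and depend linearly on $x$. For a lowering map $\chi\colon V\to\ol V$ we define
\[
L_\chi\colon\frg_\IC\to\Hom(V,\ol V),\qquad L_\chi(x)=C+D\chi-\chi A.
\]
As $\chi B\chi=0$, the kernel of $L_\chi$ is $\frn(V_\chi)$. Expanding the exponential gives $\exp(x)V=V_{\psi(x)}$ with
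\[
\psi(x)=\big(C+\tfrac12(CA+DC)\big)(\id-A)=C+\tfrac12(DC-CA).
\]
For lowering $\phi$ it follows that
\begin{equation}\label{eq:midpoint}
\exp(x)V=V_\phi\quad\Longleftrightarrow\quad L_{\phi/2}(x)=\phi.
\end{equation}
Indeed, either equation implies that $\phi-C$ is a sum of products of two lowering maps. Then $D\phi=DC$ and $\phi A=CA$, so $L_{\phi/2}(x)=\psi(x)$.

If the equations in \eqref{eq:midpoint} hold, then $V_{\phi/2}$ is a subalgebra. To see this, put
\[
\delta=\tfrac12\phi-\psi(x/2)=\tfrac18(DC-CA)
\]
and extend $\delta$ by zero on $\ol V$. It vanishes on $\ks^2\supset[\frg_\IC,\frg_\IC]$ and takes values in the central ideal $\ks^1$. So $\id+\delta$ is an automorphism of $\frg_\IC$, and it maps $\exp(x/2)V$ to $V_{\phi/2}$.

Now let $V_j\to V$ and $V_j'\to V'$ in $Z$ with $V_j'\in G_\IC V_j$. The subspaces induced on the $\ks^i/\ks^{i-1}$ are constant on orbits and vary continuously on $Z$. Hence $V_j'=(V_j)_{\phi_j}$ and $V'=V_\phi$ for lowering maps $\phi_j\to\phi$. The subalgebras $(V_j)_{\phi_j/2}\in Z$ converge to $V_{\phi/2}$, which is therefore a subalgebra and lies in $Z$. Since $h^0|_Z$ is locally constant at this point, $L_{\phi_j/2}$ has the same rank as $L_{\phi/2}$ for large $j$. By Lemma~\ref{lem:linear} and \eqref{eq:midpoint}, there is a convergent sequence $x_j$ with $\exp(x_j)V_j=V_j'$.
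\end{proof}

\section{Higher nilpotency index}

In this section we construct the examples of Theorem~\ref{C}. They are modelled on the diagonal translation action of $\IC$ on the complement of the diagonal in $\IP^1\times\IP^1$. This is the simplest Danielewski surface, and its orbit space is a line with a doubled point (see \cite{Fie94}). The task is to realise this action inside some $\kc(\frg)$ while keeping control of \emph{all} complex structures on $\frg$.

\subsection{The Lie algebras}
Fix an integer $r\geq0$. We define a real Lie algebra $\frg=\frg_r$ of dimension $2n=14+4r$ through its complexification. A basis of $\frg_\IC$ consists of four real vectors $z_1,\dots,z_4$, the vectors
\[
f,\quad x_1,x_2,\quad y_1,y_2,\quad u_1,\dots,u_r,\quad v_0,\dots,v_{r-1},
\]
and the conjugates of the latter. We set $v_r=z_4$. For $a,b\in\IC^2$ we write $x(a)=a_1x_1+a_2x_2$, $y(a)=a_1y_1+a_2y_2$ and
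\[
\beta(a,b)=a_1b_1z_1+a_2b_2z_2+(1+i)(a_1b_2+a_2b_1)z_3.
\]
The only non-zero brackets are given by
\begin{gather*}
[f,x(a)]=y(a),\qquad[x(a),y(b)]=\beta(a,b),\\
[u_k,v_l]=v_{k+l}\quad\text{for }k+l\leq r,
\end{gather*}
and their conjugates. The Jacobi identity holds because $\beta$ is symmetric and the maps $\ad_{u_k}$ commute. The nilpotency index is $\max(3,r+1)$. The real and imaginary parts of the basis vectors have rational structure constants, so $G$ has a lattice by Malcev's criterion.

\subsection{Automorphisms}
\begin{prop}\label{prop:h0=2}
Every $V\in\kc(\frg_r)$ satisfies $h^0(V)=2$.
\end{prop}
\begin{proof}
Since $V\cap\ol V=0$, the space $V$ meets each conjugation-invariant subspace in at most half its dimension. In particular,
\begin{equation}\label{eq:half}
z_4\notin V,\qquad\dim(V\cap\langle z_1,z_2,z_3\rangle)\leq1,\qquad\dim(V\cap\langle z_1,\dots,z_4\rangle)\leq2.
\end{equation}
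As the $z_k$ are central, the last inequality gives $h^0(V)\geq2$.

\emph{Step 1: a symplectic form.} Let $\frk=\langle f,\ol f,z_1,\dots,z_4\rangle$ and let $W$ be the span of the remaining basis vectors. For $\theta\in\frg_\IC^*$ put $\theta_k=\theta(z_k)$ and $\Omega=\theta([\cdot,\cdot])$. The brackets show that $\Omega$ is non-degenerate on $W$ provided that
\[
\theta_4\neq0,\qquad\theta_1\theta_2-2i\theta_3^2\neq0,\qquad\theta_1\theta_2+2i\theta_3^2\neq0.
\]
As $\theta$ runs through the annihilator of $V$, the triple $(\theta_1,\theta_2,\theta_3)$ runs through a subspace of dimension at least two by \eqref{eq:half}. A non-degenerate ternary quadratic form does not vanish on such a subspace. So a general $\theta$ annihilating $V$ satisfies all three conditions, and we fix one.

For $g=\exp(x(a)+\ol{x(b)})$ we have $\theta(\Ad_gy(c))=\theta(y(c))+\theta(\beta(a,c))$, and similarly for the conjugate vectors. By non-degeneracy we can choose $a$ and $b$ such that $\theta\circ\Ad_g$ vanishes on $y_1,y_2,\ol y_1,\ol y_2$. Replace $(V,\theta)$ by $(g^{-1}V,\theta\circ\Ad_g)$. This changes neither $h^0(V)$ nor the $\theta_k$, and now $\ker\Omega=\frk$.

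\emph{Step 2: bounding the normaliser.} The subalgebra $V$ is $\Omega$-isotropic, so its image in $\frg_\IC/\frk$ has dimension at most $n-3$. Also $\dim(V\cap\frk)\leq3$. So both are equalities, and the $\Omega$-orthogonal of $V$ is $V+\frk$, which has dimension $n+3$. Since $\theta$ vanishes on $V$, this orthogonal contains $\frn(V)$. Thus, if $h^0(V)\neq2$, then $\frn(V)=V+\frk$. In that case $f$ and $\ol f$ normalise $V$, so $f$ normalises both $V$ and $\ol V$.

\emph{Step 3: excluding this case.} Let $x(A)$ and $x(B)$ be the images of $V$ and $\ol V$ under the coordinate projection to $\langle x_1,x_2\rangle$. The subspaces $A,B\subset\IC^2$ satisfy $A+B=\IC^2$. We have $y(A)=[f,V]\subset V$ and $y(B)=[f,\ol V]\subset\ol V$, so $A\cap B=0$. Taking another bracket gives
\[
\beta(A,A)\subset[V,y(A)]\subset V,\qquad\beta(B,B)\subset[\ol V,y(B)]\subset\ol V.
\]
As $z_1$ is real, neither $A$ nor $B$ equals $\IC^2$. So $A=\langle a\rangle$ and $B=\langle b\rangle$ are distinct lines.

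By \eqref{eq:half}, the non-zero vectors $\beta(a,a)$ and $\ol{\beta(b,b)}$ of $V$ are proportional. In coordinates $t_1z_1+t_2z_2+t_3z_3$, the first satisfies $t_3^2=8it_1t_2$ and the second satisfies $t_3^2=-8it_1t_2$. Hence $t_3=t_1t_2=0$, so both vectors are multiples of $z_1$ or both are multiples of $z_2$. This means that $a_2=b_2=0$ or $a_1=b_1=0$, contradicting $A\neq B$.
\end{proof}

\subsection{Inseparable complex structures}
\begin{thm}\label{thm:counter}
For every $r\geq0$ we have $h^0\equiv2$ on $\kc(\frg_r)$, but $\kt(\frg_r)$ is not Hausdorff. Moreover, $\frg_0$ has a rational central series $\ks$ of length $4$ such that $\kt(\kc(\frg_0,\ks))$ is not Hausdorff.
\end{thm}
\begin{proof}
The first assertion is Proposition~\ref{prop:h0=2}. Let $\lambda=i(\sqrt2-1)$, so that $\lambda+\lambda^{-1}=-2i$. The vectors $a=(1,\lambda)$, $a'=(1,\lambda^{-1})$ and $b=(1,1)$ are pairwise independent, and
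\[
\zeta:=z_1+z_2+2(1-i)z_3=\beta(a,a')=\ol{\beta(b,b)}.
\]
For $c\in\IC^2$ put $w_p(c)=x(c)+py(c)$ if $p\in\IC$, and $w_\infty(c)=y(c)$. For distinct $p,p'\in\IP^1=\IC\cup\{\infty\}$, let $V(p,p')$ be the span of the $n$ vectors
\[
\ol f,\quad\ol{x(b)},\quad\ol{y(b)},\quad w_p(a),\quad w_{p'}(a'),\quad\zeta,\quad z_4+iz_1,\quad u_1,\dots,u_r,\quad\ol v_0,\dots,\ol v_{r-1}.
\]
The only non-zero brackets between them are
\[
[\ol f,\ol{x(b)}]=\ol{y(b)},\qquad[\ol{x(b)},\ol{y(b)}]=\zeta,\qquad[w_p(a),w_{p'}(a')]\in\IC\zeta,
\]
so $V(p,p')$ is a subalgebra. The vectors $\zeta$ and $z_4+iz_1$ span $\langle z_1,\dots,z_4\rangle$ together with their conjugates. Since $p\neq p'$, and $a$ and $a'$ are non-zero modulo $b$, the vectors $x(b)$, $y(b)$, $w_p(a)$, $w_{p'}(a')$ span $\langle x_1,x_2,y_1,y_2\rangle$. Hence $V(p,p')$ and its conjugate span $\frg_\IC$, that is, $V(p,p')\in\kc(\frg)$.

The space $V(p,p')$ depends continuously on $(p,p')$, and $\exp(tf)V(p,p')=V(p+t,p'+t)$ for $t\in\IC$. So $V(0,j)$ and $V(-j,0)$ define the same point of $\kt(\frg)$ for each $j\geq1$, while
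\[
V(0,j)\to V(0,\infty),\qquad V(-j,0)\to V(\infty,0).
\]
The coordinate projection to $\langle x_1,x_2\rangle$ vanishes on the commutator, so the image of a subspace under it is constant on orbits. For the two limits these images are $\IC x(a)$ and $\IC x(a')$. The limits therefore define distinct points of $\kt(\frg)$ which cannot be separated.

Finally, for $r=0$ consider the rational central series given by
\begin{gather*}
\ks^1=\langle z_1,\dots,z_4\rangle,\qquad\ks^2=\ks^1+\langle y(b),\ol{y(b)}\rangle,\\
\ks^3=\ks^1+\langle x(b),\ol{x(b)},y_1,y_2,\ol y_1,\ol y_2\rangle,\qquad\ks^4=\frg_\IC.
\end{gather*}
Its terms have dimensions $4,6,10,14$, and every $V(p,p')$ meets them in dimensions $2,3,5,7$. So all of these complex structures preserve $\ks$.
\end{proof}

Theorem~\ref{C} follows by taking $r=0$ for $\nu=3$, and $r=\nu-1$ for $\nu\geq4$.

\begin{rem}
The series $\ks$ above depends on the choice of $b$ and is not stable. We have not determined whether the criterion can also fail for a stable series of length $4$.
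\end{rem}

\section{A global Torelli theorem}

We return to a $2$-step nilpotent Lie algebra $\frg$ with centre $\frz$, and prove Theorem~\ref{E}. Averaging over $M$ shows that a left-invariant form which is $d$-exact or $\dbar$-exact has a left-invariant primitive, so we work in $\Wedge^\bullet\frg_\IC^*$ throughout.

For $V\in\kc(\frg)$ let $\omega$ be a generator of $\Wedge^{n,0}\frg^*$. It is closed by \cite[Theorem~1.3]{Sal01}, and the period of $V$ is the line spanned by $[\omega]\in H^n(\frg,\IC)$. We consider the condition
\begin{equation}\label{eq:T}
\text{every $d$-exact form in $\Wedge^{n-1,1}\frg^*$ or in $\Wedge^{n,1}\frg^*$ is $\dbar$-exact.}
\end{equation}
It depends only on the $G$-orbit of $V$.

\begin{thm}\label{thm:torelli}
Suppose that $V\in\kc(\frg)$ satisfies \eqref{eq:T}. Then every $V'\in\kc(\frg)$ with the same period lies in the orbit of $V$. If all complex structures on $\frg$ satisfy \eqref{eq:T}, then $\kp$ is injective and $\kt(\frg)$ exists as a complex space.
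\end{thm}
\begin{proof}
A derivation $\delta$ of $\frg_\IC$ acts on $1$-forms by $\alpha\mapsto\alpha\circ\delta$. This extends to a derivation of $\Wedge^\bullet\frg_\IC^*$ commuting with $d$. The form $\delta\omega$ lies in $\IC\omega\oplus\Wedge^{n-1,1}\frg^*$. It is a multiple of $\omega$ exactly when $\delta V\subset V$, and then the factor is the trace of $\delta$ on $\frg_\IC/V$.

An exact $n$-form has no $(n,0)$-part, since its product with $\ol\omega$ is exact of top degree and hence zero. Every $(n-1,0)$-form is a contraction $x\lrcorner\,\omega$, and $d(x\lrcorner\,\omega)=-\ad_x\omega$. So \eqref{eq:T} implies:
\begin{itemize}
\item[(a)] every exact form in $\IC\omega\oplus\Wedge^{n-1,1}\frg^*$ equals $\ad_x\omega$ for some $x\in\frg_\IC$;
\item[(b)] every exact $(n,1)$-form is zero.
\end{itemize}
Scale the form $\omega'$ belonging to $V'$ so that $\omega-\omega'$ is exact. Let $\delta$ be a derivation preserving $V'$, with $\delta\omega'=\mu\omega'$. Then $\delta\omega-\mu\omega$ is exact, so (a) gives $x\in\frg_\IC$ with
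\begin{equation}\label{eq:transfer}
(\delta-\ad_x)\omega=\mu\omega.
\end{equation}
In particular, $\delta-\ad_x$ preserves $V$.

\emph{Step 1.} Let $\xi$ be a $1$-form vanishing on $V'+\frz_\IC$. It is closed and $\xi\wedge\omega'=0$, so $\xi\wedge\omega$ is exact. By (b) we get $\xi\wedge\omega=0$, that is, $\xi$ vanishes on $V$. Hence $V+\frz_\IC\subset V'+\frz_\IC$.

\emph{Step 2.} Choose a complex complement $\frb'$ of $\frz_\IC$ such that $V'=P'\oplus Q'$ with $P'\subset\frb'$ and $Q'\subset\frz_\IC$. Let $E$ be the derivation which is $1$ on $\frb'$ and $2$ on $\frz_\IC$. It preserves $V'$, so \eqref{eq:transfer} holds for $\delta=E$ and some $x$, which we may take in $\frb'$. Then $E-\ad_x=\Ad_{\exp x}\circ E\circ\Ad_{\exp x}^{-1}$.

Replace $V$ by $\exp(-x)V$. This does not affect the orbit, the period, or the space $V+\frz_\IC$. Now $E$ preserves $V$, so $V=P\oplus Q$ with $P\subset\frb'$ and $Q\subset\frz_\IC$. Moreover, $\omega$ and $\omega'$ have the same $E$-eigenvalue $\mu$. Comparing traces gives $\dim Q=\dim Q'$, and then Step~1 gives $P=P'$.

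\emph{Step 3.} Every linear map $\frb'\to Q'$, extended by zero on $\frz_\IC$, is a derivation preserving $V'$. By \eqref{eq:transfer}, the image of
\[
\frb'/P\to\Hom(P,\frz_\IC/Q),\qquad x\mapsto\ad_x,
\]
therefore contains $\Hom(P,(Q+Q')/Q)$. Since $V+\ol V=\frg_\IC$, we have $\dim(\frb'/P)\leq\dim P$ and $P\neq0$. It follows that $\dim(Q+Q')/Q\leq1$.

So $V\cap V'$ has codimension at most one in $V$, which implies $\omega'\in\IC\omega\oplus\Wedge^{n-1,1}\frg^*$. By (a) we have $\omega'-\omega=\ad_y\omega$ for some $y\in\frg_\IC$. The left-hand side lies in the $\mu$-eigenspace of $E$ and the right-hand side lies in the $(\mu-1)$-eigenspace. Both must vanish, and so $V=V'$.

If \eqref{eq:T} holds everywhere, then $\kp$ is a continuous injection into a projective space. So $\kt(\frg)$ is Hausdorff, and Theorem~\ref{thm:2step} applies.
\end{proof}

The last lemma shows that Theorem~\ref{thm:torelli} contains the injectivity of $\kp$ proved in \cite[Theorem~D]{Weh26a}.

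\begin{lem}\label{lem:hyp}
Condition \eqref{eq:T} holds if the Frölicher spectral sequence of $(M,J)$ degenerates at $E_1$, and also if $h^0(V)=1$.
\end{lem}
\begin{proof}
Degeneration at $E_1$ means that $d$ is strict for the Hodge filtration $F^\bullet$. An exact $(p,q)$-form is then $d\eta$ with $\eta\in F^p$, so it equals $\dbar\eta^{p,q-1}$.

Now let $h^0(V)=1$, and let $(P,Q)$ be the type of $V$. A $2$-step nilpotent Lie algebra with one-dimensional centre has odd dimension, so $\dim\frz\geq2$. Since $\frn(V)\supset P\oplus\frz_\IC$ and $Q\cap\ol Q=0$, we get $\dim\frz=2$, $\dim Q=1$ and $\frn(V)=P\oplus\frz_\IC$. Put $m=n-1$, and identify $\frb^*$ with the annihilator of $\frz$. Let $\theta$ be a $(1,0)$-form not vanishing on $\frz$, and let $\sigma=d\theta\in\Wedge^2\frb_\IC^*$. The $m$-dimensional subspace $P$ of the $2m$-dimensional space $\frb_\IC$ is its own $\sigma$-orthogonal, so $\sigma$ is symplectic. In particular, multiplication by $\sigma^k$ is injective on $\Wedge^{m-k}\frb_\IC^*$.

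For any form $\eta$, let $\gamma\in\Wedge^\bullet\frb_\IC^*$ be the coefficient of $\theta\wedge\ol\theta$ in $\eta$. Then
\[
d\eta\equiv\pm\gamma\wedge(\sigma\wedge\ol\theta-\ol\sigma\wedge\theta)\mod\Wedge^\bullet\frb_\IC^*.
\]
If $d\eta$ has type $(n,1)$, then it is divisible by $\theta$. So $\gamma\wedge\sigma=0$ with $\deg\gamma=m-1$, whence $\gamma=0$ and $d\eta=0$.

If $d\eta$ has type $(n-1,1)$, then $\gamma\wedge\sigma$ has type $(m,0)$. As $\sigma$ has no $(0,2)$-part, we get $\gamma\wedge\sigma^2=0$ with $\deg\gamma=m-2$, and again $\gamma=0$. Thus $d\eta$ lies in the $m$-dimensional space $\Wedge^{m,1}\frb^*$. The $\dbar$-exact forms of type $(n-1,1)$ are $d$-exact and span a space of dimension $n-h^0(V)=m$. So they account for all $d$-exact forms of this type.
\end{proof}

\begin{rem}
The hypothesis on $(n,1)$-forms is used only in Step~1 of the proof of Theorem~\ref{thm:torelli}. We do not know whether it can be omitted. The hypothesis on $(n-1,1)$-forms is the local Torelli condition of \cite[Proposition~C]{Weh26a}. By Steps~2 and~3, it already implies that the period together with the space of closed left-invariant $(1,0)$-forms determines the point of $\kt(\frg)$.
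\end{rem}

\begin{thebibliography}{HRSTW26}

\bibitem[Fie94]{Fie94} K.-H. Fieseler, \emph{On complex affine surfaces with $\IC^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

\bibitem[GP93]{GP93} G.-M. Greuel and G. Pfister, \emph{Geometric quotients of unipotent group actions}, Proc. London Math. Soc. \textbf{67} (1993), 75--105.

\bibitem[HRSTW26]{HRSTW26} K. Hasegawa, S. Rollenske, L. Sillari, A. Tomassini and K. Wehler, \emph{Biholomorphism type of left-invariant complex structures on nilpotent Lie groups}, arXiv:2606.31448.

\bibitem[HST26]{HST26} K. Hasegawa, L. Sillari and A. Tomassini, \emph{Invariant forms compute the Dolbeault cohomology of complex nilmanifolds}, arXiv:2607.26786.

\bibitem[Kau69]{Kau69} B. Kaup, \emph{Über offene analytische Äquivalenzrelationen auf komplexen Räumen}, Math. Ann. \textbf{183} (1969), 6--16.

\bibitem[Kob25]{Kob25} T. Kobayashi, \emph{Proper actions and representation theory}, arXiv:2506.15616.

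\bibitem[Püt07]{Put07} A. Püttmann, \emph{Biquotient actions on unipotent Lie groups}, arXiv:math/0701109.

\bibitem[Rol09a]{Rol09a} S. Rollenske, \emph{Geometry of nilmanifolds with left-invariant complex structure and deformations in the large}, Proc. London Math. Soc. \textbf{99} (2009), 425--460.

\bibitem[Rol09b]{Rol09b} S. Rollenske, \emph{Lie-algebra Dolbeault cohomology and small deformations of nilmanifolds}, J. London Math. Soc. \textbf{79} (2009), 346--362.

\bibitem[Sal01]{Sal01} S. Salamon, \emph{Complex structures on nilpotent Lie algebras}, J. Pure Appl. Algebra \textbf{157} (2001), 311--333.

\bibitem[Wav69]{Wav69} J. J. Wavrik, \emph{Obstructions to the existence of a space of moduli}, in: Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 403--414.

\bibitem[Weh26a]{Weh26a} K. Wehler, \emph{Teichmüller and moduli spaces for complex nilmanifolds}, arXiv:2609.31516.

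\bibitem[Weh26b]{Weh26b} K. Wehler, \emph{Classification of $3$-dimensional complex nilmanifolds -- Teichmüller and moduli spaces}, arXiv:2611.11407.

\end{thebibliography}

\end{document}
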